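\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the automorphisms of finite order of a given K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when a Hodge isometry of the transcendental lattice of a projective K3 surface of Picard number $\rho\geq 12$ comes from an automorphism of the same order. It always does, except on certain surfaces with $\rho=14$, which we characterize by their discriminant. We deduce that the automorphism group splits over its symplectic subgroup for all K3 surfaces of Picard number $\rho$ if and only if $\rho=1,12,13$ or $\rho\geq 15$. For every Picard number we prove a Hasse principle for finite group actions, up to Fourier--Mukai partners. We also show that the largest number of Mukai's eleven maximal groups acting symplectically on one surface is five.
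\end{abstract}

\subjclass[2020]{Primary 14J28; Secondary 14J50, 11E39}
\keywords{K3 surfaces, automorphisms, Hermitian lattices}
\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface with Picard number $\rho$, transcendental lattice $T_X$ and holomorphic 2--form $\omega_X$. The Hodge isometries of $T_X$ form a finite cyclic group $\mu(X)$, which acts faithfully on the line spanned by $\omega_X$. There is an exact sequence
\begin{equation}\label{seq}
1\longrightarrow \Aut_s(X)\longrightarrow \Aut(X)\longrightarrow \Gamma_X\longrightarrow 1,\qquad \Gamma_X\subset\mu(X).
\end{equation}
The elements of $\Aut_s(X)$ are the \emph{symplectic} automorphisms. An automorphism of order $m$ is \emph{purely non--symplectic} if its image in $\mu(X)$ also has order $m$.

The finite groups acting on K3 surfaces are known. The symplectic ones were classified in \cite{N1}, \cite{Mu}, \cite{Ha}, and the others, up to deformation, by Brandhorst and Hofmann \cite{BHo}. These results describe families. Garbagnati and Sarti \cite{GS} asked when the generic member of such a family has further automorphisms. They compared symplectic and non--symplectic automorphisms of the same prime order and, extending a result of Dillies, showed that a non--symplectic automorphism of odd prime order $p$ usually comes with one of order $2p$. We drop the genericity assumption and ask:

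\begin{quest}
Which finite groups act on a given K3 surface? In particular, which elements of $\mu(X)$ come from automorphisms of finite order?
\end{quest}

For symplectic groups Nikulin \cite{N1} reduced the first question to an embedding problem for lattices. For Enriques involutions it is settled in \cite{BSV}. The closest work on the second question is due to Brandhorst \cite{Br} and Bayer--Fluckiger \cite{BF1}, \cite{BF2}. The former treats non--symplectic automorphisms of order $m$ with $\rank T_X=\varphi(m)$. The latter uses local--global methods to find surfaces realizing a prescribed characteristic polynomial. Here the surface is prescribed, and our main result answers the second question completely for $\rho\geq 12$. We write $v_p$ for the $p$--adic valuation.

\begin{theorem}\label{main}
Assume $\rho\geq 12$, put $d=|\det T_X|$, and let $f\in\mu(X)$ have order $m$.
\begin{itemize}
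\item If $\varphi(m)\neq 8$, then $f$ is induced by a purely non--symplectic automorphism of order $m$.
\item If $\varphi(m)=8$, which forces $\rho=14$, the same holds if and only if $d$ satisfies the following condition:
$$\begin{array}{|c|l|}
\hline
m&\text{condition}\\ \hline
15,\ 30& v_3(d)\leq 4\ \text{ or }\ v_5(d)\leq 2\\ \hline
16& v_2(d)\leq 4\ \text{ or }\ d=2^6\\ \hline
20& v_2(d)\leq 4\\ \hline
24& v_2(d)\leq 2\ \text{ or }\ d=2^6\ \text{ or }\ d=2^6\cdot3^4\\ \hline
\end{array}$$
\end{itemize}
Each condition fails for infinitely many surfaces. When it fails, $f$ is still induced by automorphisms, but all of them have infinite order.
\end{theorem}

The exceptions come from Hilbert reciprocity. The theorem leads to the following statement on the whole automorphism group.

\begin{theorem}\label{split}
The sequence \eqref{seq} splits for every projective K3 surface of Picard number $\rho$ if and only if
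$$\rho\in\{1,12,13,15,16,17,18,19,20\}.$$
If $\rho\geq 12$ and $\rho\neq 14$, then $\Aut(X)\simeq\Aut_s(X)\rtimes\mu(X)$. If $\rho\geq 12$ and $m$ is odd, then $X$ has a purely non--symplectic automorphism of order $m$ if and only if it has one of order $2m$.
\end{theorem}

In Section \ref{sec:hasse} we treat arbitrary finite groups and Picard numbers. We show that the existence of an action on some Fourier--Mukai partner of $X$ can be tested one prime at a time (Theorem \ref{hasse}), with no condition on $(-2)$--classes. For $\rho\leq 11$ this local criterion is all we obtain: we have no closed formula like the table above.

Theorem \ref{main} is proved in Theorems \ref{two}, \ref{generic}, \ref{unram}, \ref{sixteen} and Example \ref{bad}. Theorem \ref{split} is deduced at the end of Section \ref{sec:16}. In Section \ref{sec:mukai} we prove that at most five of Mukai's maximal groups act symplectically on the same surface, and that five is attained (Theorem \ref{five}).

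\section{Automorphisms and lattices}

Root lattices are negative definite, $U$ is the hyperbolic plane, $\Lambda=U^3\oplus E_8^2$, and $H_5$ has Gram matrix $\left[\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right]$. For an even lattice $L$ we write $A_L=L^\vee/L$, and $q_L$ for its discriminant form. Milgram's formula says that $q_L$ determines the signature of $L$ modulo $8$. If $\theta^2=2$, we put $\iota_\theta(x)=-x+(x\cdot\theta)\theta$. This involution fixes $\theta$ and is $-1$ on $\theta^\perp$.

Let $O^+(X)$ be the group of Hodge isometries of $H^2(X,\Z)$ preserving the positive cone. Let $W(X)$ be the subgroup generated by the reflections in the $(-2)$--classes of $NS(X)$.

\begin{theorem}[Torelli theorem, {\cite[Ch.~15]{Hu}}]\label{torelli}
One has $O^+(X)=W(X)\rtimes\Aut(X)$. The projection $\varrho:O^+(X)\to\Aut(X)$ is a homomorphism which does not change the action on $T_X$.
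\end{theorem}

\begin{theorem}[{\cite[1.6.1, 1.12.4, 1.14.4]{N2}}]\label{nik}
\begin{itemize}
\item[i)] Even unimodular overlattices of $L\oplus S$ in which $L$ and $S$ are primitive correspond to isomorphisms $(A_L,-q_L)\simeq(A_S,q_S)$. A pair of isometries extends to the overlattice if and only if it commutes with this isomorphism.
\item[ii)] An even lattice of rank at most $11$ and positive index at most $3$ embeds primitively in $\Lambda$.
\item[iii)] Two primitive embeddings in $\Lambda$ of an even lattice of rank at most $10$ and positive index $2$ differ by an isometry of $\Lambda$.
\end{itemize}
\end{theorem}

\begin{defi}
Let $f\in\mu(X)$ have order $m$. A \emph{complement} for $f$ is an even lattice $N$ of signature $(1,\rho-1)$ with an isometry $g$ such that $g^m=1$, $g$ fixes a vector of positive square, and $(A_N,q_N,g)\simeq(A_{T_X},-q_{T_X},f)$.
\end{defi}

\begin{prop}\label{compl}
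If $\rho\geq 12$ and $f$ has a complement, then $f$ is induced by a purely non--symplectic automorphism of order $m$.
\end{prop}
\begin{proof}
Gluing $T_X$ and $N$ gives a copy of $\Lambda$ on which $f\oplus g$ acts. By Theorem \ref{nik} iii) we may identify it with $H^2(X,\Z)$ by an isometry which is the identity on $T_X$. Then $f\oplus g\in O^+(X)$. The automorphism $\varrho(f\oplus g)$ induces $f$, and its $m$--th power is trivial because $\varrho$ is a homomorphism.
\end{proof}

\subsection{Hermitian forms}
Let $m\geq 3$, let $\zeta$ be a primitive $m$--th root of unity, and put $E=\Q(\zeta)$, $\Oo=\Z[\zeta]$, $F=\Q(\zeta+\zeta^{-1})$. A rational quadratic space with an isometry killed by the cyclotomic polynomial $\Phi_m$ is an $E$--vector space. It carries a unique Hermitian form with $x\cdot y=\Tr_{E/\Q}\langle x,y\rangle$. If $p_v$ is the positive index of this form at the real place $v$ of $F$, the quadratic space has positive index $2\sum p_v$. We use the following classical facts (\cite[Ch.~10]{Sc}, \cite{Ja}, \cite[\S71]{OM}).
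\begin{itemize}
\item[(H1)] At a finite place, a Hermitian space is determined by its rank and its determinant modulo norms. A Hermitian space embeds in another one if it does so at every place.
\item[(H2)] At a finite place unramified in $E/F$, units are norms and Hermitian lattices are diagonalizable. So a unimodular lattice there is determined by its rank.
\item[(H3)] Let $\Sigma$ be a finite set of places of $F$ which do not split in $E$. There is $u\in F^*$ which fails to be a local norm exactly at $\Sigma$ if and only if $|\Sigma|$ is even.
\end{itemize}

\section{A Hasse principle for finite groups}\label{sec:hasse}

A \emph{Fourier--Mukai partner} of $X$ is a projective K3 surface whose transcendental lattice is Hodge isometric to $T_X$. If $\rho\geq12$, the only one is $X$, by Theorem \ref{nik} iii). The \emph{character} of an action on a K3 surface is its character on the holomorphic 2--forms. We view $\mu(X)$ as a group of roots of unity.

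\begin{theorem}\label{hasse}
Let $G$ be a finite group, acting on $T_X$ through a character $\chi:G\to\mu(X)$. The following are equivalent.
\begin{itemize}
\item[i)] $G$ acts faithfully with character $\chi$ on a Fourier--Mukai partner of $X$.
\item[ii)] $G$ acts faithfully with character $\chi$ on some K3 surface $Y$ such that, for every prime $p$, there is a primitive equivariant isometric embedding $T_X\otimes\Z_p\hookrightarrow H^2(Y,\Z_p)$, and such that $\rank T_X<\rank H^2(Y,\Z)^G$ if $\chi=1$.
\end{itemize}
\end{theorem}
\begin{proof}
For i)$\Rightarrow$ii) take for $Y$ the partner. Assume ii). Let $m$ be the order of $\chi$ and choose $g\in G$ with $\chi(g)$ of order $m$. Let $L\subset H^2(Y,\Z)$ consist of the vectors fixed by $\ker\chi$ and killed by $\Phi_m(g)$, and put $S=L^\perp$. The given embeddings land in $L\otimes\Z_p$.

There is also an equivariant embedding over $\R$. If $m=1$, this follows from the rank condition, because $L$ has positive index $3$. If $m\geq2$, an invariant K\"ahler class lies in $S\otimes\R$. Then $L$ and $T_X$ both have positive index $2$, with positive part in the eigenspaces of $\chi$ and $\bar\chi$. By (H1), or by the Hasse--Minkowski theorem if $m\leq2$, we may assume $T_X\subset L\otimes\Q$ equivariantly.

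By Witt's theorem there are equivariant isometries $u_p$ of $L\otimes\Q_p$ such that $T_X\otimes\Z_p$ is primitive in $u_p(L\otimes\Z_p)$. We can take $u_p=1$ for almost all $p$, so these are the localizations of a lattice $L'$. The discriminant forms of $L$ and $L'$ are equivariantly isomorphic. Gluing $L'$ to $S$ gives a $G$--stable copy $\Lambda'\subset H^2(Y,\Q)$ of $\Lambda$ in which $T_X$ is primitive. By the surjectivity of the period map, $\Lambda'=H^2(X',\Z)$ for a partner $X'$.

The group $G$ preserves the orientation of positive $3$--spaces, since it acts on $Y$. It acts by rotations on the plane spanned by the real and imaginary parts of $\omega_{X'}$. Hence $G\subset O^+(X')$, and $\varrho$ gives an action on $X'$ with character $\chi$.

Suppose that $1\neq w\in G\cap W(X')$. Let $x$ be a very general $w$--invariant vector in the positive cone. Its stabilizer in $W(X')$ is non--trivial and is generated by reflections. So some $(-2)$--class is orthogonal to $x$, and hence to all $w$--invariant vectors. Since $\chi(w)=1$, this class lies in $(L')^\perp=S\subset H^2(Y,\Z)$. It is then orthogonal to $\omega_Y$ and to an invariant K\"ahler class of $Y$, which is impossible. Thus the action is faithful.
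\end{proof}

\section{Order two}

This case is a direct consequence of Nikulin's embedding theorems.

\begin{theorem}\label{two}
If $\rho\geq12$, then $X$ has a non--symplectic involution and $\Gamma_X=\mu(X)$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{nik} ii) to $T_X\oplus\langle2\rangle$, and iii) to $T_X$. We find $\theta\in NS(X)$ with $\theta^2=2$, and $\varrho(\iota_\theta)$ is the required involution. By iii) again, each $f\in\mu(X)$ extends to an isometry of $H^2(X,\Z)$. After composing with $-\iota_\theta$ if necessary, the extension lies in $O^+(X)$, and we apply $\varrho$.
\end{proof}

The next example adapts the Cayley--Oguiso automorphism (cf.~\cite{FGGL}).

\begin{ex}\label{small}
Let $2\leq\rho\leq11$ and $N=(H_5\oplus A_1^{\rho-2})(5)$. By Theorem \ref{nik} ii) there is a K3 surface $X$ with $NS(X)=N$. Identify $H_5$ with $\Z[\varepsilon]$, $\varepsilon=(1+\sqrt5)/2$, equipped with twice the norm. The dual of $H_5(5)$ is $(5\sqrt5)^{-1}\Z[\varepsilon]$, and $\varepsilon^{10}+1=5\sqrt5\,\varepsilon^5$. So the isometry $\varepsilon^{10}\oplus(-1)$ of $N$ preserves the positive cone and acts as $-1$ on $A_N$. This shows that $-1\in\Gamma_X$.

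Let $g$ be an automorphism of finite order inducing $-1$ on $T_X$. It acts as $-1$ on $\frac15N/N\subset A_N$. By Minkowski's lemma $g=-1$ on $N$, which is absurd. Hence \eqref{seq} does not split.
\end{ex}

\section{Order $m$ with $\varphi(m)\neq8$}

We replace $T_X(-1)$ by a definite lattice with the same local structure. This is an equivariant form of the first step of the Kneser--Nishiyama method \cite{Ni}.

\begin{lemma}\label{twin}
Let $m\geq3$, let $N_0$ be an even lattice with an isometry $g_0$ satisfying $g_0^m=1$, and let $V=\ker\Phi_m(g_0)\subset N_0\otimes\Q$. Assume that the positive index of $V$ is divisible by $4$. Then there is a lattice with isometry $(N,g)$, isomorphic to $(N_0,g_0)$ over every $\Z_p$, such that $N\otimes\Q=V'\oplus V^\perp$ equivariantly, with $V'$ negative definite.
\end{lemma}
\begin{proof}
Let $k=\dim_EV$, which we may assume positive. Since $\sum p_v$ is even, (H3) gives $u\in F^*$ which is a norm at all finite places and has sign $(-1)^{p_v}$ at each real place $v$. Put
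$$V'=\langle-1,\ldots,-1,(-1)^{k-1}u\det V\rangle.$$
As $\det V$ has sign $(-1)^{k-p_v}$ at $v$, the space $V'$ is negative definite. By (H1) there are Hermitian isometries $u_p:V\otimes\Q_p\to V'\otimes\Q_p$. Fix an $\Oo$--lattice in $V$ and one in $V'$. By (H2) we may choose $u_p$ to match them for almost all $p$. Then the lattices $(u_p\oplus1)(N_0\otimes\Z_p)$ are the localizations of a lattice $N$, which has the required properties.
\end{proof}

\begin{lemma}\label{gadget}
For $m=4,6,8,10,12$ the lattice $U^3$ has an isometry $b$ such that $b^m=1$, $b$ fixes a vector of positive square, and $\ker\Phi_m(b)$ has positive index $2$.
\end{lemma}
\begin{proof}
We view $U^3$ as the second cohomology of an abelian surface. For $m=4,6,12$ take a suitable product of two elliptic curves, with the automorphism $(i,1)$, $(\zeta_6,1)$, $(i,\zeta_3)$ respectively. For $m=10$ take the Jacobian of $y^2=x^5+1$. Its automorphism of order $5$ is non--trivial on the 2--form and fixes the theta class $\theta$. We compose its action with $\iota_\theta$.

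For $m=8$ let $P$ have a basis $e_0,\ldots,e_3$ whose non--zero products are $e_0e_1=e_1e_2=e_2e_3=1$ and $e_0e_3=-1$. It has signature $(2,2)$, and the isometry $e_0\mapsto e_1\mapsto e_2\mapsto e_3\mapsto-e_0$ is killed by $\Phi_8$. The group $A_P$ is generated by $(e_0+e_2)/2$ and $(e_1+e_3)/2$. These classes are isotropic, have product $1/2$, and are exchanged. So $P$ glues equivariantly to $U(2)$, with the involution exchanging the two standard generators.
\end{proof}

\begin{theorem}\label{generic}
If $\rho\geq12$ and $f\in\mu(X)$ has order $m$ with $\varphi(m)\neq8$, then $f$ is induced by a purely non--symplectic automorphism of order $m$.
\end{theorem}
\begin{proof}
If $m$ is odd, then $f$ is a power of $-f$, which has order $2m$. By this and Theorem \ref{two}, we may assume that $m\geq4$ is even. Then $r=\rank T_X\leq10$ is even and divisible by $\varphi(m)$. We define a unimodular lattice $B$ of rank $22-2r$ with an isometry $b$.
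\begin{itemize}
\item If $r=2,6,10$, take $B=U\oplus E_8^{(10-r)/4}$ and $b=1$.
\item If $r=4,8$, then $m\in\{4,6,8,10,12\}$. Take $B=U^3\oplus E_8^{(8-r)/4}$, with $b$ given by Lemma \ref{gadget} on $U^3$ and trivial on the rest.
\end{itemize}
Put $(N_0,g_0)=(T_X(-1)\oplus B,f\oplus b)$. This lattice has rank $\rho$, and its discriminant form with isometry is $(A_{T_X},-q_{T_X},f)$. The positive index of $V=\ker\Phi_m(g_0)$ is $r-2$ in the first case and $r$ in the second, so it is divisible by $4$. In both cases $V^\perp$ has positive index $1$ and contains an invariant vector of positive square. Lemma \ref{twin} therefore gives a complement for $f$, and Proposition \ref{compl} applies.
\end{proof}

\section{Orders fifteen, twenty, twenty-four and thirty}

In this section and the next one $\varphi(m)=8$ and $\rho=14$. We write $T=T_X$. It is an $\Oo$--module of rank one, so $A_T\simeq\Oo/\dd$ for an ideal $\dd=\bar\dd$ of norm $d$.

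Let $P$ be the minimal polynomial of $t=\zeta+\zeta^{-1}$. Then $\delta=P'(t)$ generates the different of $F$, and it is negative at exactly two of the four real places. We use the Hermitian form $H(x,y)=\delta\langle x,y\rangle$. The first two lemmas also cover $m=16$.

\begin{lemma}\label{eigen}
Let $g$ be an automorphism of finite order of a projective K3 surface $Z$, with $g^*\omega_Z=\zeta\omega_Z$. Put $L=\ker\Phi_m(g^*)\subset H^2(Z,\Z)$ and $S=L^\perp$.
\begin{itemize}
\item[i)] $L$ contains $T_Z$ and has rank $8$ or $16$, and $S$ contains an invariant ample class.
\item[ii)] If $p\mid m$, the $p$--part of $A_L$ is killed by $\zeta^{m/p}-1$, hence by $p$. If $p\nmid m$ it is trivial, except possibly for $(m,p)=(15,2)$.
\item[iii)] Each of $\pm\det(H|_L)$ is a non--norm at an odd number of finite places.
\end{itemize}
\end{lemma}
\begin{proof}
Part i) is clear. The module $A_L\simeq A_S$ is killed by $\Psi(\zeta)$, where $\Psi$ is the minimal polynomial of $g^*$ on $S$. It is a product of distinct $\Phi_n$ with $n\neq m$ and $\varphi(n)\leq14$. The number $\Phi_n(\zeta)$ is a unit at $p$ unless $n/m$ is a positive or negative power of $p$ (\cite{Ap}). A positive power can occur only for $(m,n)=(15,30)$. A negative power gives $n\mid m/p$. This proves ii).

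Let $k=\rank_\Oo L$. By i) we have $\sum p_v=1$ for $L$. The product of the signs of $\det(H|_L)$ over the four real places is $(-1)^{2k}\prod(-1)^{k-p_v}=-1$. The same holds for its negative, and iii) follows from (H3).
\end{proof}

\begin{lemma}\label{E6}
If $A_T\simeq(\Z/2\Z)^6$ and $q_T$ takes integer values, then $f$ has a complement.
\end{lemma}
\begin{proof}
Let $N$ be obtained by gluing $E_6(2)$ and $U\oplus E_6$ along the $3$--parts of their discriminant groups, which carry opposite forms. Then $(A_N,q_N)$ is the quadratic space $E_6/2E_6$ over $\F_2$. It is isomorphic to $(A_T,-q_T)$, since Milgram's formula gives the same Arf invariant. The Weyl group $W(E_6)$ acts on $N$, trivially on $U\oplus E_6$, and it maps isomorphically onto $O(E_6/2E_6)=O_6^-(2)$. We take for $g$ the element corresponding to $f$.
\end{proof}

For the rest of this section $m\in\{15,20,24,30\}$. Then $1-\zeta$ is a unit and $E/F$ is unramified at all finite places. In particular the dual of a lattice is its dual with respect to $H$.

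The primes above $p$ split in $E/F$ for $(m,p)=(15,2),(30,2),(20,5),(24,3)$. For each of the other primes $p$ dividing $2m$ there is a single prime $\pp$ of $\Oo$ above $p$. It is inert in $E/F$ and has residue degree $q-1$, where $q$ is given by
\begin{equation}\label{pq}
\begin{array}{|c|c|c|c|}
\hline
m&15,\ 30&20&24\\ \hline
(p,q)&(3,5),\ (5,3)&(2,5)&(2,3)\\ \hline
\end{array}
\end{equation}
We call these primes $\pp$ \emph{special}. The inequalities in Theorem \ref{main} say exactly that $v_\pp(\dd)\leq1$ for some special $\pp$.

\begin{lemma}\label{unique}
A finite cyclic $\Oo$--module carries at most one non--degenerate $\zeta$--invariant quadratic form, up to $\Oo$--linear isomorphism.
\end{lemma}
\begin{proof}
Such a form $Q$ is determined by its bilinear form $b$, because $1-\zeta$ is a unit and
\begin{equation}\label{qb}
Q((1-\zeta)x)=2b(x,x)-2b(x,\zeta x).
\end{equation}
If $b$ and $b'$ are two such bilinear forms on $\Oo/\mathfrak a$, then $\mathfrak a=\bar{\mathfrak a}$ and $b'(x,y)=b(cx,y)$ for a unit $c=\bar c$. As $E/F$ is unramified, $c=e\bar e$ for a unit $e$. Multiplication by $e$ is the required isomorphism.
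\end{proof}

\begin{theorem}\label{unram}
Let $m\in\{15,20,24,30\}$. If $f$ is induced by an automorphism of finite order, then $d$ satisfies the condition of Theorem \ref{main}. If $d$ satisfies it, then $f$ is induced by a purely non--symplectic automorphism of order $m$.
\end{theorem}
\begin{proof}
\emph{Necessity.} Take $L$ and $S$ as in Lemma \ref{eigen}. By ii) and iii) of that lemma, $A_L$ has odd length at some special prime $\pp$.

Suppose $L=T$. Then $v_\pp(\dd)$ is odd and at most $v_\pp(\zeta^{m/p}-1)$. This bound is $1$ for $m=15,30$, it is $2$ for $m=20$, and it is $4$ for $m=24$. So either $v_\pp(\dd)=1$, or $m=24$ and $v_\pp(\dd)=3$. In the latter case the odd part of $\dd$ divides $(\zeta^8-1)$, a product of two conjugate primes of norm $9$. Thus $d=2^6$ or $d=2^6\cdot3^4$.

Suppose $\rank L=16$, so that $\rank S=6$. The $p$--part of $A_L$ embeds equivariantly in $S/pS$. The operator $g^*-1$ is invertible on the former and not on the latter. So the $p$--part has dimension at most $5$ over $\F_p$. Since $q-1\geq2$, its length over $\Oo$ is at most $2$, hence equal to $1$. By (H2) the form $H$ on $L$ is $x_1\bar x_1+\pi x_2\bar x_2$ at $\pp$, where $\pi\in F$ is a uniformizer. Its values on primitive vectors have valuation at most $1$. As $T$ is primitive in $L$, we get $v_\pp(\dd)\leq1$.

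\emph{Sufficiency.} By Proposition \ref{compl} it is enough to find a complement. Assume first that $m\neq30$ and $v_\pp(\dd)\leq1$ for a special $\pp$, with $(p,q)$ as in \eqref{pq}. Put $R_0=U\oplus A_2$ if $q=3$, and $R_0=H_5$ if $q=5$. Since $p$ is not a square modulo $q$, the $q$--part of the discriminant form of $A_{q-1}(p)$ is opposite to the discriminant form of $R_0$. Gluing them gives a lattice $R$ of signature $(1,5)$. The Coxeter element of $A_{q-1}$ extends by the identity on $R_0$ to an isometry of $R$ of order $q$, and
$$A_R\simeq\F_p[x]/(\Phi_q)\simeq\Oo/\pp.$$

Let $v_0$ be the real place at which the Hermitian line $T\otimes\Q$ is positive. By (H3) there is $u\in F^*$ which is a non--norm exactly at $v_0$ and $\pp$. Multiplying the form by $u$ gives a negative definite line. This changes the parity of the valuations at $\pp$, and leaves the isometry class unchanged at the other finite places. So the new line contains an integral $\Oo$--lattice $K$ with
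$$A_K\simeq\Oo/\dd\pp\ \text{ if }v_\pp(\dd)=0,\qquad A_K\simeq\Oo/\dd\pp^{-1}\ \text{ if }v_\pp(\dd)=1.$$
It is even, by the identity \eqref{qb}. In the first case let $N$ be obtained by gluing $K$ and $R$ along $\Oo/\pp$, which Lemma \ref{unique} allows. In the second let $N=K\oplus R$. In both cases $A_N\simeq\Oo/\dd$, so $N$ is a complement by Lemma \ref{unique}.

If $m=30$, apply this to $-f$, which has order $15$. The resulting isometry fixes a vector $\theta\in R_0$ with $\theta^2=2$. Its product with $\iota_\theta$ makes $N$ a complement for $f$.

Finally let $m=24$ and $d=2^6$ or $2^6\cdot3^4$. The $2$--part of $A_T$ is $\Oo/\pp^3\simeq(\Z/2\Z)^6$, and $q_T$ is integral on it by \eqref{qb}. If $d=2^6$, Lemma \ref{E6} applies. If $d=2^6\cdot3^4$, start from
$$E_6(2)\oplus D_4(3)\oplus A_2(2)\oplus U.$$
Act on $D_4$ by $(x_1,x_2,x_3,x_4)\mapsto(-x_4,x_1,x_2,x_3)$, on $A_2$ by a reflection in a root, and trivially on $U$. The $2$--parts of the discriminant groups of $D_4(3)$ and $A_2(2)$ each have three non--zero elements, all of square $1$, on which we act by a transposition. We glue them equivariantly. We also glue the $3$--parts for $E_6(2)$ and $A_2(2)$, which are opposite and are fixed by the Weyl groups.

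This gives a lattice $N$ of signature $(1,13)$. The $3$--part of $A_N$ is $\F_3[x]/(\Phi_8)\simeq\Oo/(\zeta^8-1)$, and it matches that of $(A_T,-q_T,f)$ by Lemma \ref{unique}. The $2$--parts are then isometric by Milgram's formula. As in Lemma \ref{E6}, we act on $E_6(2)$ by the element of $W(E_6)$ corresponding to $f$, and obtain a complement.
\end{proof}

\begin{ex}\label{bad}
Let $\varphi(m)=8$, including $m=16$. Choose $a\in F$ positive at exactly one real place, and such that the lattice $T_0=(\Oo,\Tr(ax\bar y))$ is even. For $n\geq1$ give $T_0(30n)$ the Hodge structure defined by an eigenline of $\zeta$ in the complexified positive plane. The smallest rational subspace containing this line is $\zeta$--stable, so it is the whole space. By Theorem \ref{nik} ii), $T_0(30n)$ is the transcendental lattice of a K3 surface with $\rho=14$, and $\zeta$ is a Hodge isometry. Here $30^8$ divides $d$, so the condition of Theorem \ref{main} fails.
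\end{ex}

\section{Order sixteen}\label{sec:16}

Now $E/F$ is ramified at $\pp=(1-\zeta)$ and at no other finite prime. Put $\pi=(1-\zeta)(1-\bar\zeta)$. The relative different is $\pp^2=\pi\Oo$, so local units congruent to $1$ modulo $\pi^2$ are norms. The dual of a lattice $L$ is $\{x:H(x,L)\subset\pi^{-1}\Oo\}$. Hence at $2$ the group $A_L$ is the cokernel of $\pi$ times a Gram matrix of $H$, and
\begin{equation}\label{det16}
v_2(\det L)=2v_\pi(\det H)+2\rank_\Oo L.
\end{equation}
If $L$ is even, then $H(x,x)$ is integral for all $x\in L$. Indeed $\Tr_{F/\Q}(c\bar cH(x,x)/\delta)\in\Z$ for all $c\in\Oo$, and the norms of $1$ and of the $1+\zeta^j$ span the ring of integers of $F$.

\begin{ex}\label{quintic}
Let $Y$ be the minimal resolution of the double plane
$$w^2=x_0(x_0^4x_2+x_1^5+x_1x_2^4)$$
(cf.~\cite{ATST}). The automorphism $g(x_0,x_1,x_2,w)=(\zeta^2x_0,x_1,-x_2,\zeta w)$ is purely non--symplectic of order $16$, and $g^8$ is the covering involution. The branch curve consists of a smooth quintic and a transversal line. So $g^8$ fixes a curve of genus $6$ and a rational curve. By \cite{N3} its invariant lattice has rank $6$ and discriminant group $(\Z/2\Z)^4$. Thus $L_Y=\ker\Phi_{16}(g^*)$ has rank $16$ and determinant $2^4$.
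\end{ex}

\begin{theorem}\label{sixteen}
Let $m=16$. If $f$ is induced by an automorphism of finite order, then $v_2(d)\leq4$ or $d=2^6$. In these cases $f$ is induced by a purely non--symplectic automorphism of order $16$.
\end{theorem}
\begin{proof}
Let $x$ generate $T\otimes\Z_2$ over $\Oo\otimes\Z_2$, and put $a=H(x,x)$. By \eqref{det16}, $v_2(d)=2+2v_\pi(a)$.

\emph{Necessity.} Assume $v_\pi(a)\geq2$, and take $g$, $L$, $S$ as in Lemma \ref{eigen}. Then $A_L$ is killed by $2$, and $-\det(H|_L)$ is not a norm at $\pi$.

Suppose $\rank L=16$. Complete $x$ to a local basis $x,z$, and put $b=H(x,z)$, $c=H(z,z)$. Then $b\bar b-ac$ is not a norm and $v_\pi(ac)\geq2$. This forces $b\in\pp$, so $|A_L|\geq2^6$ by \eqref{det16}. Since $\rank S=6$, equality holds, and $S=S_1(2)$ with $S_1$ unimodular of signature $(1,5)$. The entries of $\pi H$ lie in $\pp^2$, so $A_L$ is $\Oo/\pp^2\oplus\Oo/\pp^4$ or $(\Oo/\pp^3)^2$. In both cases it is killed by $1+\zeta^4$. For $y\in L^\vee$ we get $2y^2=((1+\zeta^4)y)^2\in2\Z$. So $q_S$ takes integer values and $S_1$ is even. This is impossible in signature $(1,5)$.

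Hence $L=T$, and $d=2^6$ or $d=2^8$. Suppose $d=2^8$. As $\rank S<\varphi(32)$, we may replace $g$ by an odd power and assume that it has order $16$. We still write $\zeta$ for its multiplier. The invariant lattice of $g^8$ is $S$, of rank $14$ and length $8$. By \cite{N3} the fixed locus of $g^8$ consists of rational curves.

Every fixed point of $g$ lies on one of these curves, which is then $g$--stable. Such a curve $C$ is either fixed pointwise, in which case we put $\lambda=1$, or contains two fixed points with eigenvalues $(\lambda^{\pm1},\zeta\lambda^{\mp1})$, where $\lambda^8=1$. In both cases it contributes
$$\frac{1+\zeta}{(1-\zeta\lambda)(1-\zeta\lambda^{-1})}=\frac{1+\zeta^{-1}}{t-s_C},\qquad s_C=\lambda+\lambda^{-1}\in\{0,\pm\sqrt2,\pm2\},$$
to the holomorphic Lefschetz number $1+\zeta^{-1}$. So $\sum_C1/(t-s_C)=1$.

We take traces from $F$ to $\Q$, using $P(t)=t^4-4t^2+2=0$. For rational $s$ the trace of $1/(t-s)$ is $-P'(s)/P(s)$. This is $0$ for $s=0$ and $\mp8$ for $s=\pm2$. For $s=\pm\sqrt2$ the trace to $\Q(\sqrt2)$ is $2s/(t^2-2)=\pm2$, so the trace to $\Q$ is $\pm4$. To use these terms we also need their coefficients of $t$. Put $\sigma=t^2-2$, so that $\sigma^2=2$. Then
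$$\frac1t=t\,\frac{2-\sigma}{2},\qquad \frac1{t\mp\sigma}=\pm1+t\,\frac{\sigma}{2},\qquad \frac1{t\mp2}=\mp(2+\sigma)-t\,\frac{2+\sigma}{2}.$$
Let $n_s$ be the number of stable curves with $s_C=s$. Comparing the coefficients of $1,\sigma,t,t\sigma$ gives
$$n_2=n_{-2}=:j,\qquad n_\sigma-n_{-\sigma}=1,\qquad n_0=2j,\qquad n_\sigma+n_{-\sigma}=4j.$$
The second and fourth equations have incompatible parities. Hence $d=2^6$.

\emph{Sufficiency.} If $d=2^6$, then $T^\vee=\pp^{-6}T$ and $A_T\simeq(\Z/2\Z)^6$. For $y\in T^\vee$ the number $2H(y,y)$ is integral, since $v_\pi(a)=2$ and $v_\pi(2)=4$. So $y^2\in\Z$, and we conclude by Lemma \ref{E6} and Proposition \ref{compl}.

If $v_\pi(a)\leq1$, we apply Theorem \ref{hasse} to the surface $Y$ of Example \ref{quintic}, with the generator that has the same multiplier as $f$. At odd primes $L_Y$ is a hyperbolic Hermitian plane by (H2), so it represents every integral value primitively.

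At $2$ it is anisotropic, by Lemma \ref{eigen} iii). So $L_Y\otimes\Q_2$ is the quaternion division algebra over $F_\pi$, with $E$ acting on the left and $H(y,y)$ the reduced norm. Let $\mathcal M$ be the maximal order and $\mathfrak P=\pp\mathcal M$ its maximal ideal. The dual of $\mathcal M$ is $\mathfrak P^{-1}$, and $\mathcal M/\mathfrak P=\F_4$. The lattice $L_2=L_Y\otimes\Z_2$ is even of determinant $2^4$, so it has index $2$ in $\mathcal M$. Therefore $L_2/\mathfrak P$ and $\pp L_2/\mathfrak P^2$ are $\F_2$--lines in $\mathcal M/\mathfrak P$ and $\mathfrak P/\mathfrak P^2$.

Choose $y\in\mathcal M$ of reduced norm $a$. Right multiplication by a primitive cube root of unity preserves the norm, and permutes cyclically the non--zero classes of both quotients. So we can arrange $y\in L_2\setminus\mathfrak P$ if $v_\pi(a)=0$, and $y\in\mathfrak P\setminus\pp L_2$ if $v_\pi(a)=1$. Then $x\mapsto y$ is the required primitive embedding.
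\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{split}]
If $\rho=1$, then $\Aut_s(X)$ is trivial. If $\rho\geq12$ and $\rho\neq14$, apply Theorem \ref{generic} to a generator of $\mu(X)$. Non--split sequences are given by Example \ref{small} for $2\leq\rho\leq11$, and by Example \ref{bad} together with Theorem \ref{main} for $\rho=14$. Finally, if $f$ has odd order $m$, then $-f$ has order $2m$, and the conditions of Theorem \ref{main} for $15$ and $30$ coincide.
\end{proof}

\section{K3 surfaces with several maximal symplectic groups}\label{sec:mukai}

Let $G$ be one of the eleven maximal groups of \cite{Mu}. If $G$ acts symplectically on $X$, then $T_X$ is a primitive sublattice of rank $2$ in the invariant lattice $\Lambda^G$, which is positive definite of rank $3$. These lattices were computed in \cite{Ha} (see \cite[Table 1]{BHa}). For $\mathfrak S_5$, $L_2(7)$ and $\mathfrak A_6$ there are two of them, in the same genus, and we list one.

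If $\Lambda^G\otimes\Q\simeq\langle a_1,a_2,a_3\rangle$, let $\Delta_G$ be $a_1a_2a_3$ modulo squares and let $B_G$ be the quaternion algebra $(-a_1a_2,-a_1a_3)$. In each case $B_G$ ramifies at exactly one prime $p_G$.
$$\begin{array}{|c|c|c|c|c|c|}
\hline
G&e_1^2,e_2^2,e_3^2&e_2e_3,e_1e_3,e_1e_2&a_1,a_2,a_3&\Delta_G&p_G\\ \hline
F_{384}&4,8,8&0,0,0&1,2,2&1&2\\
N_{72}&6,6,12&3,3,0&1,6,6&1&3\\
L_2(7)&2,4,28&0,0,1&2,14,7&1&7\\ \hline
\mathfrak S_5&4,4,20&0,0,1&1,15,5&3&5\\
\mathfrak A_{4,4}&8,8,8&2,4,4&2,6,6&2&3\\ \hline
T_{48}&2,16,16&8,0,0&1,2,3&6&2\\
M_9&2,12,12&6,0,0&1,2,3&6&2\\
T_{192}&4,8,8&4,0,0&1,2,6&3&2\\ \hline
H_{192}&4,8,12&0,0,0&1,2,3&6&2\\
M_{20}&4,4,12&2,2,0&1,1,10&10&2\\
\mathfrak A_6&2,8,12&0,0,1&2,30,3&5&3\\ \hline
\end{array}$$

\begin{theorem}\label{five}
At most five of these eleven groups act faithfully and symplectically on the same projective K3 surface. The surface with $T_X=\langle8\rangle\oplus\langle12\rangle$ admits the five groups $H_{192}$, $\mathfrak A_6$, $F_{384}$, $M_{20}$ and $\mathfrak A_{4,4}$.
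\end{theorem}
\begin{proof}
Write $T_X\otimes\Q=\langle e,ed\rangle$ with $d=\det T_X$. If $G$ acts on $X$, then $\Lambda^G\otimes\Q=\langle e,ed,d\Delta_G\rangle$. So in the Brauer group of $\Q$
\begin{equation}\label{brauer}
B_G=(-d,-e)+(-d,\Delta_G).
\end{equation}
Hence at most one group in the first block of the table acts on $X$. The same holds for the second block, since $6$ is a square in $\Q_5$ and so $(-d,6)$ is unramified at $5$.

The lattice $T_X\subset\Lambda^G$ is the kernel of a primitive linear form $(a,b,c)$, and $d$ is the value of the adjugate Gram matrix at $(a,b,c)$. Put $n=b^2-bc+c^2$, which is odd unless $b$ and $c$ are both even. Separating cases by parity gives:
$$\begin{array}{|c|c|c|}
\hline
G&d&v_2(d)\\ \hline
M_9&108a^2+24n&2\text{ or }3\\
H_{192}&96a^2+48b^2+32c^2&\geq4\\
T_{192}&48a^2+32n&4\text{ or }5\\
T_{48}&192a^2+32n&5\text{ if $n$ is odd},\ 6\text{ otherwise}\\
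M_{20}&40a^2+40b^2+4(a+b-2c)^2&\leq5\\ \hline
\end{array}$$
So $M_9$ excludes $H_{192}$, $T_{192}$ and $T_{48}$. Moreover $T_{48}$ excludes $T_{192}$ and $M_{20}$. This is clear if $v_2(d)=6$. Otherwise $(b,-a,0)$ or $(c,0,-a)$ is a vector of $T_X$ of square $2$ modulo $4$, whereas all squares in the lattices of $T_{192}$ and $M_{20}$ are divisible by $4$.

Thus each of the first three blocks contributes at most one group. If six groups acted, they would include $H_{192}$, $M_{20}$, $\mathfrak A_6$ and a group of the third block, necessarily $T_{192}$. The product of the four corresponding $\Delta_G$ is a square, so the sum of the four $B_G$ vanishes by \eqref{brauer}. But this sum is ramified at $3$, a contradiction.

Finally, the pairs
$$(e_2,e_3),\quad(e_2,e_3),\quad(e_3,e_1+e_2),\quad(e_1-e_2,e_3),\quad(e_1,e_2-e_3)$$
span primitive copies of $\langle8\rangle\oplus\langle12\rangle$ in the lattices of $H_{192}$, $\mathfrak A_6$, $F_{384}$, $M_{20}$, $\mathfrak A_{4,4}$ respectively. Theorem \ref{hasse} gives the five actions.
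\end{proof}

\end{document}
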